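\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ot}{\tilde{\mathcal{O}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\occ}{\mathsf{occ}}
\newcommand{\per}{\mathsf{per}}
\newcommand{\lev}{\mathsf{lev}}
\newcommand{\out}{\mathsf{output}}
\newcommand{\IPM}{\textsc{IPM}}
\newcommand{\Ex}{\textsc{Exists}}
\newcommand{\Rep}{\textsc{Report}}
\newcommand{\RD}{\textsc{ReportDistinct}}
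\newcommand{\Cnt}{\textsc{Count}}
\newcommand{\CD}{\textsc{CountDistinct}}
\def\dd{\mathinner{.\,.}}

\title{Internal Dictionary Matching in Two and More Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $T$ be a two-dimensional text with $N$ cells, and let $\D$ be a dictionary of $d$ rectangular patterns of arbitrary shapes, each specified as a subarray of $T$.
We show that, after $\Ot(N+d)$-time\footnote{$\Ot(\cdot)$ hides factors polylogarithmic in the input size.} randomized preprocessing, the patterns that occur in any given subarray of $T$ can be detected in $\Ot(1)$ time, reported in $\Ot(1)$ time each, and counted $(1\pm\epsilon)$-approximately in $\Ot(\epsilon^{-2})$ time.
We also count the occurrences of any subarray in any other subarray in $\Ot(1)$ time after deterministic $\Ot(N)$-time preprocessing.
Such bounds were previously known in one dimension.
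We then show that, under a set disjointness hypothesis, they extend neither to exact dictionary counting nor to higher dimensions.
With polylogarithmic query time, counting distinct patterns or their occurrences exactly requires $(N+d)^{3/2-o(1)}$ space in two dimensions, and we match this bound for counting occurrences in square texts.
In three dimensions, deciding whether one subarray occurs in another already requires $N^{4/3-o(1)}$ space.
\end{abstract}

\section{Introduction}

A query to a text is \emph{internal} if all the strings it involves are fragments of that text, specified by their coordinates.
The basic example is Internal Pattern Matching (\IPM), which asks about the occurrences of one fragment in another~\cite{KKFL,KRRW}.
Internal Dictionary Matching~\cite{IDM} replaces the first fragment with a fixed dictionary of $d$ fragments and has five query types, listed below.
For a text of length $n$, four of them were supported in~\cite{IDM} in $\Ot(n+d)$ space and $\Ot(1+\out)$ time.
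For the fifth, $\CD$, Charalampopoulos et al.~\cite{CDP} gave a $2$-approximation and time-space tradeoffs, and Chen et al.~\cite{BASS} obtained exact answers in $\Oh(\log n)$ time and $\Oh(n\log^2 n+d)$ space.
Up to logarithmic factors, the one-dimensional problem is therefore solved.
We determine which of these queries admit comparable solutions in higher dimensions.
In two dimensions, a fragment is a rectangular subarray.

\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{2D Internal Dictionary Matching}\\
\textbf{Input:} An array $T$ with $N$ cells and a dictionary $\D$ of $d$ patterns, each specified by the four coordinates of a fragment of $T$.\\
\textbf{Query:} For a fragment $Q$ of $T$:\\
$\Ex(Q)$: Decide whether some pattern of $\D$ occurs in $Q$.\\
$\Rep(Q)$, $\Cnt(Q)$: List, or count, all occurrences of patterns of $\D$ in $Q$.\\
$\RD(Q)$, $\CD(Q)$: List, or count, the patterns of $\D$ that occur in $Q$.
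\end{minipage}}\medskip

\noindent In addition, $\IPM(P,Q)$ asks for the number of occurrences of a fragment $P$ in a fragment $Q$.

\begin{example}
Let
\[
T=\begin{bmatrix}\texttt a&\texttt b&\texttt a&\texttt b\\ \texttt b&\texttt a&\texttt b&\texttt a\\ \texttt a&\texttt b&\texttt b&\texttt b\end{bmatrix},\qquad
\D=\left\{\begin{bmatrix}\texttt a&\texttt b\end{bmatrix},\ \begin{bmatrix}\texttt a&\texttt b\\ \texttt b&\texttt a\end{bmatrix},\ \begin{bmatrix}\texttt b\\ \texttt b\end{bmatrix},\ \begin{bmatrix}\texttt b&\texttt b&\texttt b\end{bmatrix}\right\},
\]
and let $Q$ consist of the first three columns. The patterns occur in $Q$ three times, once, once and never, respectively. Hence $\Cnt(Q)=5$ and $\CD(Q)=3$.
\end{example}

The one-dimensional solutions rest on suffix trees and on the simple structure of periodicity, and neither carries over.
Giancarlo~\cite{Gia} proved that, in a natural model, a suffix-tree-like index of all rectangles of a square text has size $\Omega(N^{3/2})$.
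Moreover, heavily overlapping occurrences of a rectangle may form a line, a lattice or an irregular staircase~\cite{AB}.
Dictionary matching algorithms for rectangles~\cite{IS} read the patterns and the searched array in full, and an internal dictionary may have total area $\Theta(Nd)$.
The closest earlier result is the near-linear-size index for rectangular patterns of Gawrychowski and G\'orkiewicz~\cite{GG}.
It reads an $h\times w$ pattern and then tries $\min(h,w)$ alignments, which can be $\sqrt N$ many.
We are not aware of an earlier near-linear-size structure with polylogarithmic query time for any of the queries above.

\subparagraph{Our results and a roadmap.}
Sections~\ref{sec:prel} and~\ref{sec:tools} fix the notation and collect tools. Table~\ref{tab} lists the results.
The lower bounds assume that set disjointness queries cannot be answered in polylogarithmic time with truly subquadratic space (Hypothesis~\ref{hyp}).
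Under this hypothesis, the table and the one-dimensional results decide, for each of the six queries and every dimension, whether near-linear space and $\Ot(1+\out)$ query time can be achieved together.

\begin{table}[h]
\centering\small
\begin{tabular}{c|l|c|c|c|c}
\textbf{Dim.}&\textbf{Query}&\textbf{Space}&\textbf{Preprocessing}&\textbf{Query time}&\textbf{Section}\\\hline
2&\IPM&$\Ot(N)$&$\Ot(N)$&$\Ot(1)$&\ref{sec:ipm}\\
2&\Ex&$\Ot(N+d)$&$\Ot(N+d)$&$\Ot(1)$&\ref{sec:rd}\\
2&\Rep, \RD&$\Ot(N+d)$&$\Ot(N+d)$&$\Ot(1+\out)$&\ref{sec:rd}\\
2&\CD, factor $1\pm\epsilon$&$\Ot(N+d)$&$\Ot(N+d)$&$\Ot(\epsilon^{-2})$&\ref{sec:rd}\\
2&\Cnt, square text&$\Ot((N+d)^{3/2})$&polynomial&$\Ot(1)$&\ref{sec:count}\\\hline
2&\Cnt, \CD&$\ge(N+d)^{3/2-o(1)}$&any&$\Ot(1)$&\ref{sec:lb}\\
$\ge3$&each of the six&$\ge(N+d)^{4/3-o(1)}$&any&$\Ot(1+\out)$&\ref{sec:lb}
\end{tabular}
\caption{Upper bounds and, in the last two rows, conditional lower bounds. The structures of Section~\ref{sec:rd} are Monte Carlo: with high probability, they answer all queries correctly. We do not optimize the polylogarithmic factors, whose exponents are large.}\label{tab}
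\end{table}

The main result is the data structure of Section~\ref{sec:rd}, which has two ingredients.
Call a pattern \emph{tight} in a fragment $R$ if, at each of the four corners, a large part of the pattern is only slightly more frequent in $T$ than the corresponding part of $R$.
First, we give a hashing scheme that lets $R$ find all its tight patterns.
Tightness forces the relevant periods to form lattices, so no case analysis of two-dimensional periodicity is needed.
Second, we show that every pattern occurring in $Q$ is tight in one of $\Ot(N)$ fragments chosen in advance, or in one of $\Ot(1)$ fragments computed from $Q$.

The plan of storing few special occurrences and deriving the remaining patterns follows the treatment of squares in~\cite{CDP}.
Grouping fragments by their number of occurrences is the basis of~\cite{BASS}; rounding such numbers on a logarithmic scale is familiar from heavy-path arguments, e.g.,~\cite{GJL}.
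Aligning two shifted views of an array by hashing was studied, in a different setting, by Boyle et al.~\cite{LPHS}.

\section{Preliminaries}\label{sec:prel}

We use the word RAM with $\Theta(\log N)$-bit words.
The text $T$ is an $n_1\times n_2$ array of word-size letters, and $N=n_1n_2$ is assumed to exceed a suitable constant.
A \emph{fragment} is the part of $T$ given by a nonempty interval of rows and a nonempty interval of columns.
Its four \emph{sides} are its top row, bottom row, left column and right column.
We write $X\subseteq Y$ if every cell of $X$ is a cell of $Y$, and $X+v$ for $X$ translated by $v\in\Z^2$.

An \emph{occurrence} of an array $P$ is a fragment with the same dimensions and letters as $P$, and $\occ(P)$ is the number of occurrences of $P$ in $T$.
The \emph{position} of an occurrence is its top-left cell; positions within a fragment $R$ are counted from $(0,0)$.
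The patterns of $\D$ are pairwise different arrays, so $1\le d\le N^2$.
An $h\times w$ array is of \emph{class} $(H,W)$ if $H$ and $W$ are the powers of two with $H\le h<2H$ and $W\le w<2W$. There are $\Oh(\log^2N)$ classes.

A vector $v\in\Z^2$ is a \emph{period} of an array $Y$ if $Y[p]=Y[p+v]$ whenever $p$ and $p+v$ are both cells of $Y$.
For a one-dimensional string $S$, its shortest period is denoted by $\per(S)$.
By the periodicity lemma, if $S$ has periods $p,q$ and $|S|\ge p+q$, then it has period $\gcd(p,q)$.
``With high probability'' means with probability at least $1-N^{-C}$, for any constant $C$ chosen in advance.

\section{Algorithmic Tools}\label{sec:tools}

\subsection{Range Searching}

\begin{fact}[Range trees~\cite{Ben}]\label{f:range}
For $m$ points in constant dimension, one can construct in $\Ot(m)$ time a family of \emph{canonical subsets} such that each point belongs to $\Ot(1)$ of them, and the points in any axis-parallel box can be partitioned in $\Ot(1)$ time into $\Ot(1)$ canonical subsets. In particular, weights of points in a box can be summed in $\Ot(1)$ time.
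\end{fact}

If the points are colored, the distinct colors in a box can be listed with $\Ot(1)$ delay within the same preprocessing bound.
To do so, build a balanced binary tree over the colors, store a range tree at each node, and descend only into nodes that have a point in the box.

\subsection{Synchronizing Sets and Runs}

\begin{theorem}[Kempa and Kociumaka~\cite{KK}]\label{t:sync}
Given a string $S$ of length $m$ and a positive integer $\tau\le m/2$, one can deterministically construct in $\Ot(m)$ time a set of $\Oh(m/\tau)$ \emph{synchronizing} positions in $[1,m-2\tau+1]$ such that:
\begin{enumerate}
\item if $S[i\dd i+2\tau-1]=S[j\dd j+2\tau-1]$, then $i$ is synchronizing if and only if $j$ is;
\item for $i\le m-3\tau+2$, the interval $[i,i+\tau)$ has no synchronizing position if and only if $\per(S[i\dd i+3\tau-2])\le\tau/3$.
\end{enumerate}
\end{theorem}

A \emph{run} of $S$ is a fragment with shortest period $p$ and length at least $2p$ that is maximal with period $p$.
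Its \emph{Lyndon root} is its lexicographically smallest substring of length $p$.
Distinct runs with periods $p$ and $q$ share fewer than $p+q$ positions.
In $\Ot(m)$ time one can compute all runs, locate their Lyndon roots, and group the runs by root~\cite{CIK}.
In the same time, $S$ and its reverse can be preprocessed for constant-time longest common extension (LCE) queries.

\subsection{Lattices}

A \emph{lattice} is a subgroup of $\Z^k$, of any rank. Here $k=\Oh(1)$, and lattices have $\Oh(1)$ generators with entries of absolute value $N^{\Oh(1)}$.
Using the Hermite normal form, in $\Ot(1)$ time we can compute a basis that depends only on the lattice, compute a representative of a coset that depends only on the coset, intersect lattices, and solve linear Diophantine systems~\cite{Sch}.
The results again have entries $N^{\Oh(1)}$.
For a lattice in $\Z^2$, in $\Ot(1)$ time we can also count its points in a rectangle~\cite{Bar} and compute a Lagrange-reduced basis for a given Euclidean norm.
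If this basis has two vectors, the angle between them is in $[60^\circ,120^\circ]$.

\begin{fact}[Steinitz lemma~\cite{GS}]\label{f:st}
For any norm on $\mathbb R^2$, vectors of norm at most $\eta$ that sum to zero can be ordered so that every prefix sum has norm at most $2\eta$.
\end{fact}

\subsection{Correlated Sampling}

We need a substitute for min-wise hashing~\cite{Bro} that accesses a set only through range counting; see~\cite{GP} for related samplers.
Fix a square grid $\Omega\subset\Z^2$ around the origin with $2^\ell$ points, where $\ell=\Oh(\log N)$ is large enough for all the $N^{\Oh(1)}$-bounded coordinates that arise below.

\begin{lemma}\label{l:samp}
There is a sampler that takes a random seed and a distribution $\mu$ on $\Omega$, evaluates $\mu$ on $\Oh(\ell)$ rectangles, and returns a point in the support of $\mu$.
Given the same seed, distributions $\mu$ and $\nu$ yield different points with probability at most $\ell\,\|\mu-\nu\|_1$.
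\end{lemma}
\begin{proof}
Halving $\Omega$ repeatedly gives a binary tree of rectangles of depth $\ell$.
The seed holds an independent uniform $\theta_i\in[0,1)$ for each depth $i$.
From a node $u$ of depth $i$ with children $u_0,u_1$, we go to $u_0$ if $\theta_i<\mu(u_0)/\mu(u)$ and to $u_1$ otherwise.
Thus $u$ is reached with probability $\mu(u)$.
If $\mu(u),\nu(u)>0$ and $q=\nu(u_0)/\nu(u)$, then the two walks separate at $u$ with probability at most
\[
|\mu(u_0)-q\mu(u)|=\bigl|(1-q)(\mu(u_0)-\nu(u_0))-q(\mu(u_1)-\nu(u_1))\bigr|\le\sum_{x\in u}|\mu(x)-\nu(x)|.
\]
The nodes at each depth contribute at most $\|\mu-\nu\|_1$ in total.
\end{proof}

We store each $\theta_i$ with $\Oh(\log N)$ bits; with high probability, this does not change the outcome of a given call.
Throughout, $\delta=1/(300\ell)$.
Note that if $B\subseteq A$ and $|B|\ge(1-\delta)|A|$, then the uniform distributions on $A$ and $B$ are at $\ell_1$-distance at most $2\delta$.

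\section{Internal Pattern Matching in Two Dimensions}\label{sec:ipm}

We build a structure for each class $(H,W)$ of the fragment $P$. By transposing the text, we may assume $H\le W$.
As in~\cite{GG}, we view groups of consecutive rows as one-dimensional strings.
In $\Ot(N)$ time, give integer names to all $H\times1$ fragments, so that names are equal exactly when the fragments match~\cite{KMR}.
Let $S_i$ be the string of $n_2$ names for the rows $[i,i+H)$, and let $S$ be the concatenation of all $S_i$.

A \emph{strip} consists of the rows $[i,i+h)$ for some $h\in[H,2H)$.
Its columns are encoded by the pair of strings $S_i$ and $S_{i+h-H}$, its two \emph{tracks}.
Parts of strips of equal height can thus be compared lexicographically, in either direction, with two LCE queries.
Each $S_i$ is a track of at most $2H$ strips.
An $h\times w$ fragment $P$ is likewise encoded by two tracks of length $w$.
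Put $\tau=\lfloor W/3\rfloor$, and call $P$ \emph{periodic} if both its tracks have a period at most $\tau/3$.

\begin{lemma}\label{l:aper}
After $\Ot(N)$-time preprocessing, $\IPM(P,Q)$ takes $\Ot(1)$ time for non-periodic $P$ of class $(H,W)$.
\end{lemma}
\begin{proof}
If $W\ge4$, apply Theorem~\ref{t:sync} to $S$. If $W\le2$, declare all positions synchronizing.
A \emph{cut} is a strip together with a column that is synchronizing in one of its tracks.
There are $\Oh(H\cdot N/W)=\Oh(N)$ cuts.
For each height, sort the cuts by the part of the strip that starts at the cut, and also by the reversed part that precedes it.
Store each cut as a point consisting of its height, its two ranks, its top row and its column.

Let $X$ be a track of $P$ with $\per(X)>\tau/3$, and suppose $W\ge4$.
Some substring of $X$ of length $3\tau-1$ has shortest period greater than $\tau/3$.
Otherwise, by the periodicity lemma, all these substrings would have the same shortest period, which would be a period of $X$.
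Hence $X$ has a synchronizing position at some offset $k\le w-2\tau$, which we find by binary search.
Every occurrence of $X$ in $S$ has a synchronizing position at the same offset. For $W\le2$, take $k=0$.

The occurrences of $P$ now correspond bijectively to the cuts of height $h$ that are preceded by the first $k$ columns of $P$ and at which the remaining columns of $P$ start.
These two conditions are intervals of ranks, found by binary search.
Containment in $Q$ restricts the row and the column of the cut to intervals. One range counting query gives the answer.
\end{proof}

For periodic $P$ we combine the phases of the two tracks by the Chinese remainder theorem, an idea also behind the 2D Lyndon words of Marcus and Sokol~\cite{MS}.

\begin{lemma}\label{l:per}
After $\Ot(N)$-time preprocessing, $\IPM(P,Q)$ takes $\Ot(1)$ time for periodic $P$ of class $(H,W)$.
\end{lemma}
\begin{proof}
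A \emph{block} of a strip is an interval $[s,e]$ of at least $W$ columns that is the intersection of two runs with periods at most $\tau/3$, one from each track.
Distinct runs of this kind in a track, and hence distinct blocks of a strip, share fewer than $W/2$ columns.
So a strip has $\Oh(n_2/W)$ blocks, and they can be found by merging the $\Oh(n_2/W)$ such runs of length at least $W$ in its tracks. There are $\Oh(N)$ blocks in total.

Suppose the two runs of a block have Lyndon roots $L_1,L_2$, of lengths $p_1,p_2$, occurring at columns $\phi_1,\phi_2$.
Put $\theta=(\phi_2-\phi_1)\bmod\gcd(p_1,p_2)$ and $\lambda=\operatorname{lcm}(p_1,p_2)$.
The \emph{type} of the block is $(h,L_1,L_2,\theta)$, where $h$ is the height of the strip.
Its \emph{phase} is the unique $\phi\in[0,\lambda)$ with $\phi\equiv\phi_1\pmod{p_1}$ and $\phi\equiv\phi_2-\theta\pmod{p_2}$.

Every occurrence of $P$ lies in exactly one block.
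Let $P$ start at column $j$, and use primes for the parameters of its block.
An $h\times w$ fragment that starts at column $x$ and lies in a block of height $h$ matches $P$ exactly when the roots agree and $x-\phi_k\equiv j-\phi'_k\pmod{p_k}$ for $k=1,2$.
Equivalently, the types agree and $x\equiv\phi+\psi\pmod\lambda$, where $\psi=j-\phi'$.

Let $Q$ have columns $[j_1,j_2]$. For a block of the right type whose rows lie in $Q$, put $\bar s=\max(s,j_1)$ and $\bar e=\min(e,j_2)$.
The block contributes nothing if $\bar e-\bar s+1<w$. Otherwise it contributes
\[
\left\lfloor\frac{\bar e-w+1-\phi-\psi}{\lambda}\right\rfloor-\left\lfloor\frac{\bar s-1-\phi-\psi}{\lambda}\right\rfloor .
\]
Distinguish four cases according to whether $s\ge j_1$ and whether $e\le j_2$.
In each case, the contributing blocks form a box in the coordinates $(\text{top row},s,e,e-s)$.
Each floor has the form $\lfloor(y-y')/\lambda\rfloor$, where $y\in\{e-\phi,s-\phi,-\phi\}$ and $y'$ depends only on the query, and
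\[
\lfloor(y-y')/\lambda\rfloor=\lfloor y/\lambda\rfloor-\lfloor y'/\lambda\rfloor-[\,y\bmod\lambda<y'\bmod\lambda\,].
\]
We store the blocks of each type as points, with the three remainders $y\bmod\lambda$ as further coordinates and the three quotients $\lfloor y/\lambda\rfloor$ as weights.
The answer is then a combination of $\Oh(1)$ range counts and range sums.
\end{proof}

The two lemmas give the following result.

\begin{theorem}\label{t:ipm}
A two-dimensional text with $N$ cells can be preprocessed deterministically in $\Ot(N)$ time so that $\IPM(P,Q)$ is answered in $\Ot(1)$ time for arbitrary fragments $P$ and $Q$.
\end{theorem}

Equivalently, we can count the positions of $P$ in any rectangle. By bisection, we can list them in $\Ot(1)$ time each, or find the lexicographically first one.

\section{Answering \RD\ and Approximating \CD}\label{sec:rd}

\subsection{Aligning Tight Patterns}

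A \emph{trim} is a pair $t=(t_1,t_2)$ of nonnegative integers.
Let $X$ be an $h\times w$ array with $h\ge2t_1$ and $w\ge2t_2$.
Its \emph{corner parts} $X^1,\dots,X^4$ are the four subarrays of size $(h-t_1)\times(w-t_2)$ located at its four corners.

\begin{observation}\label{o:parts}
The corner parts cover $X$. If $X\subseteq Y$, then $X^c\subseteq Y^c$ for each $c$, and the four margins between $X^c$ and $Y^c$ equal those between $X$ and $Y$.
\end{observation}

We say that $P$ is \emph{$t$-tight} in a fragment $R$ if $P$ occurs in $R$ and
\[
\occ(R^c)\ge(1-\delta)\,\occ(P^c)\qquad\text{for }c=1,\dots,4.
\]
An occurrence $O$ of $P$ in $R$ is \emph{extreme} if there is no $v\ne0$ for which both $O+v$ and $O-v$ are occurrences of $P$ in $R$.
A \emph{placement} of an array is a translate of it in $\Z^2$.

\begin{lemma}\label{l:align}
There are two $\Ot(1)$-time procedures, one for patterns $P$ and one for hosts $R$, with the following properties.
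Each takes a fragment, a trim $t$ and a random seed of $\Ot(1)$ bits, and either fails or returns a \emph{key} and a placement of the fragment.
When both are run with the same trim and seed:
\begin{enumerate}
\item[(a)] If the keys are equal and the placement of $P$ lies inside that of $R$, then $P$ occurs in $R$ at the corresponding position.
\item[(b)] If $P$ is $t$-tight in $R$ and $O$ is an extreme occurrence of $P$ in $R$, then with probability $\Omega(1/\log^4N)$ the keys are equal and the placement of $P$ lies in that of $R$ at the position of $O$.
\end{enumerate}
\end{lemma}
\begin{proof}
We describe the procedures under the assumptions of (b). On other inputs, a procedure fails if a step is undefined or exceeds its time or size bounds.
To \emph{guess} a value means that the seed contains an independent uniform choice among its possible values.

First guess a reflection of the axes after which the top margin of $O$ in $R$ is at most the bottom one, and the left margin is at most the right one.
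We work in the reflected plane and reflect the placements back at the end.
Let $z=(z_1,z_2)$ be the position of $O$ in $R$. Neither procedure knows $z$.
Guess the powers of two $\rho_i$ with $\rho_i\le z_i+1<2\rho_i$, and put
\[
\|v\|=\max(|v_1|/\rho_1,\,|v_2|/\rho_2),\qquad \Ball=\{v\in\Z^2:\|v\|\le\tfrac14\}.
\]
Then $\|z\|<2$, and $O+v\subseteq R$ for every integer vector $v$ with $\|v\|<1$.
Also guess the vector $\tilde z$ obtained by rounding each $z_i$ down to a multiple of $\lceil\delta\rho_i\rceil$.
It has $\Oh(\delta^{-2})$ possible values, and $\|z-\tilde z\|\le\delta$.
All these guesses are right with probability $\Omega(1/\log^4N)$, and we assume that they are.

Let $A_c$ be the set of all $a\in\Z^2$ such that, when the top-left cell of $P$ is put on $a$, the part $P^c$ lies in $T$ and matches it. Define $B_c$ in the same way for $R$.
Theorem~\ref{t:ipm} provides range counting on these sets. By Observation~\ref{o:parts} and tightness,
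\begin{equation}\label{e:sub}
B_c+z\subseteq A_c,\qquad |B_c|\ge(1-\delta)|A_c|.
\end{equation}
Let $E_c$ be the set of integer vectors $v$ with $\|v\|<1$ such that $O^c+v$ matches $P^c$. Since $O^c+v\subseteq R^c$,
\begin{equation}\label{e:loc}
b+z+v\in A_c\iff v\in E_c\qquad\text{for all $b\in B_c$ and $v\in\Z^2$ with $\|v\|<1$}.
\end{equation}

\begin{claim}\label{c:per}
$E_c$ is the set of periods of $R^c$ of norm less than $1$. Consequently, $E_c=-E_c$, and if $v,v'\in E_c$ and $\|v+v'\|<1$, then $v+v'\in E_c$.
\end{claim}
\begin{proof}
A period $v$ with $\|v\|<1$ belongs to $E_c$, because $O^c$ and $O^c+v$ both lie in $R^c$.
Conversely, let $v\in E_c$. By \eqref{e:sub} and \eqref{e:loc}, the sets $B_c+z$ and $B_c+z+v$ each cover more than half of $A_c$, so they intersect.
Thus two occurrences of $R^c$ in $T$ differ by $v$, and $v$ is a period of $R^c$.
For the last assertion, apply the period $v'$ to $O^c+v$.
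\end{proof}

Let $G_c$ be the lattice generated by $E_c\cap\Ball$, and let $G=G_1\cap\dots\cap G_4$.

\begin{claim}\label{c:lat}
$G_c\cap\Ball=E_c\cap\Ball$ for each $c$, and $G\cap\Ball=\{0\}$.
\end{claim}
\begin{proof}
Write $v\in G_c\cap\Ball$ as a sum of vectors of $E_c\cap\Ball$.
By Fact~\ref{f:st}, these vectors together with $-v$ can be ordered so that all prefix sums, and hence all suffix sums, have norm at most $\frac12$.
Let $s$ be the sum of the terms before $-v$, and $s'$ the sum of the terms after it.
Applying Claim~\ref{c:per} term by term gives $s,s'\in E_c$, and then $v=s+s'\in E_c$.

If $v\in G\cap\Ball$, then $\pm v\in E_c$ for all $c$.
The corner parts cover $P$, so $O+v$ and $O-v$ are occurrences of $P$ in $R$. As $O$ is extreme, $v=0$.
\end{proof}

Steps 1--4 below give the pattern procedure a vector $x$ and the host procedure a vector $y$ with $y=x+z$.

\subparagraph{Step 1: nearby occurrences.}
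The seed specifies a uniformly shifted tiling of $\Z^2$ by tiles of size $\lceil\rho_1/8\rceil\times\lceil\rho_2/8\rceil$.
A finite set induces a distribution on tiles, proportional to the number of its points in each.
For each $c$, apply Lemma~\ref{l:samp} to the distribution induced by $A_c$ in the pattern procedure, and to the one induced by $B_c+\tilde z$ in the host procedure.
The former then picks any $a_c\in A_c$ in its tile. The latter picks any $b_c\in B_c$ with $b_c+\tilde z$ in its tile.

For each $b$, the points $b+z$ and $b+\tilde z$ lie in different tiles with probability at most $16\delta$.
By \eqref{e:sub}, the expected $\ell_1$-distance of the two distributions is at most $2\delta+32\delta$.
So the tiles agree for all four $c$, except with probability $136\ell\delta<\frac12$. Assume that they agree.
Then $e_c:=a_c-b_c-z$ has norm at most $\frac18+\delta\le\frac14$, and \eqref{e:loc} gives
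\begin{equation}\label{e:err}
e_c\in E_c\cap\Ball\subseteq G_c .
\end{equation}

\subparagraph{Step 2: the lattices.}
Both procedures can perform range counting on $E_c\cap\Ball$.
For the pattern procedure, this set equals $(A_c-a_c)\cap\Ball$.
Indeed, for $v\in\Ball$, \eqref{e:loc} shows that $a_c+v\in A_c$ if and only if $e_c+v\in E_c$. By \eqref{e:err} and Claim~\ref{c:per}, this is equivalent to $v\in E_c$.

The host procedure forms $Y$ from $R^c$ by removing $\lfloor\rho_1/4\rfloor$ rows at the top and at the bottom, and $\lfloor\rho_2/4\rfloor$ columns on the left and on the right.
Then $O^c\subseteq Y$, and $Y+v\subseteq R^c$ exactly for $v\in\Ball$.
For such $v$, if $Y+v$ matches $Y$, then $v\in E_c$; the converse holds by Claim~\ref{c:per}.
So $E_c\cap\Ball$ is a known translate of the set of positions of $Y$ in $R^c$.

Each procedure now computes $G_c$. Start with $G'=\{0\}$.
While $|E_c\cap\Ball|>|G'\cap\Ball|$, bisect $\Ball$, comparing the two counts, to find a point of $(E_c\cap\Ball)\setminus G'$, and add it to the generators of $G'$.
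By Claim~\ref{c:lat}, $G'\cap\Ball\subseteq E_c\cap\Ball$ throughout, so at the end $G'=G_c$.
Each round raises the rank of $G'$ or at least halves its determinant, so there are $\Oh(\log N)$ rounds.

\subparagraph{Step 3: agreement modulo $G$.}
For $v\in\Z^2$ write $\hat v=(v,v,v,v)\in\Z^8$. Let $\Gamma=G_1\times\dots\times G_4$ and $\Gamma^+=\Gamma+\{\hat v:v\in\Z^2\}$.
Put $a=(a_1,\dots,a_4)$ and $b=(b_1,\dots,b_4)$. By \eqref{e:err}, $a-b\in\hat z+\Gamma$.
Hence $a+\Gamma^+=b+\Gamma^+$, and both procedures compute the same representative $r$ of this coset.
The pattern procedure finds $x\in\Z^2$ with $a+\hat x\in r+\Gamma$, and the host procedure finds $y\in\Z^2$ with $b+\hat y\in r+\Gamma$.
Subtracting gives $\hat y-\hat x-\hat z\in\Gamma$, that is, $y-x-z\in G$.

\subparagraph{Step 4: exact agreement.}
Starting from the Hermite normal form, both procedures compute the same reduced basis of $G$ for the Euclidean norm $|v|=((v_1/\rho_1)^2+(v_2/\rho_2)^2)^{1/2}$.
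It has at most two vectors, each longer than $\frac14$ by Claim~\ref{c:lat}.
By the \emph{coefficients} of a vector we mean those of its orthogonal projection onto the span of $G$, in this basis.
As $|z|<2\sqrt2$, the coefficients of $z$ have absolute value at most $\frac2{\sqrt3}\cdot2\sqrt2\cdot4<14$.
Each procedure subtracts an element of $G$ from its vector, $x$ or $y$, to bring its coefficients into $[0,1)$.
Now $y-x-z$ is an element of $G$ with integer coefficients of absolute value less than $15$.
The host procedure guesses them and corrects $y$. With constant probability, $y=x+z$.

\subparagraph{Step 5: keys and placements.}
The top-left cell of $P$ is placed at $-x$, and that of $R$ at $-y$.
The key is $(k_1,\dots,k_4)$, where $k_c$ is obtained by Lemma~\ref{l:samp}, with a fresh part of the seed, from the uniform distribution on $A_c+x$ for the pattern and on $B_c+y$ for the host.
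If $y=x+z$, then $P$ is placed at position $z$ of $R$, and $B_c+y\subseteq A_c+x$.
By \eqref{e:sub}, the keys then differ with probability at most $8\ell\delta<\frac12$. This proves (b).

Finally, let $P$, $R$, $x$ and $y$ be arbitrary, and assume the premises of (a).
Since $k_c\in A_c+x$, each cell $p$ of the placed $P^c$ holds the letter $T[p+k_c]$. The same is true for the placed $R^c$.
By Observation~\ref{o:parts}, the placed $P^c$ lies in the placed $R^c$, and these four parts cover $P$. So the two placements agree on all of $P$, which proves (a).
\end{proof}

\subsection{Lists of Patterns}\label{sec:lists}

Each class $(H,W)$ of patterns is treated separately, and we again assume $H\le W$. Put
\[
L=\lfloor\log_{1+\delta}N\rfloor,\qquad K=4L+1,\qquad \alpha=\lceil H/(4K)\rceil,\qquad\beta=\lceil W/(4K)\rceil,\qquad t^{(j)}=j\cdot(\alpha-1,\beta-1).
\]
Thus $K=\Oh(\log^2N)$, $\alpha\le\beta$, $H>4K(\alpha-1)$ and $W>4K(\beta-1)$.
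From now on, \emph{tight} means $t^{(j)}$-tight for some $j\in[1,K]$.
Draw $\Oh(\log^5N)$ independent seeds.
There are $N^{\Oh(1)}$ tuples $(t,P,R,O)$ as in Lemma~\ref{l:align}(b), so with high probability each of them succeeds for some seed. We assume this event.

For every $j\in[1,K]$ and every seed, run the pattern procedure with trim $t^{(j)}$ on all patterns of the class, and group the placements by key.
In each group, apply Fact~\ref{f:range} to the top, bottom and left sides of the placements, and sort each canonical subset by increasing right side.
We call the resulting sequences of patterns \emph{lists}.
Create further lists symmetrically, with left and right exchanged. Each pattern belongs to $\Ot(1)$ lists.

Given a fragment $R$, run the host procedure for every $j$ and seed, and look up the group with the resulting key.
The placements in this group that do not stick out of the placed $R$ at the top, at the bottom or on the left form $\Ot(1)$ lists.
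We say that $R$ \emph{triggers} such a list if its first element does not stick out on the right either.
By Lemma~\ref{l:align}(a), this element gives an occurrence in $R$ of the first pattern of the list, which we call the \emph{witness}.
Triggering is defined symmetrically for the other lists. All lists triggered by $R$, with their witnesses, are computed in $\Ot(1)$ time.

\begin{lemma}\label{l:list}
Suppose that a pattern $P$ is tight in $R$ and occurs in $R\cap Q$, and that $R$ sticks out of $Q$ only on the right, only on the left, or not at all.
Then $R$ triggers a list containing $P$ such that the witness lies in $Q$ and all patterns preceding $P$ in the list occur in $Q$.
\end{lemma}
\begin{proof}
By symmetry, assume that $R$ can stick out only on the right.
Let $O$ be the leftmost occurrence of $P$ in $R$, taking the topmost one in case of ties. It is extreme and lies in $Q$.
For some $j$ and seed, $P$ and $R$ have equal keys and $P$ is placed at the position of $O$.
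So $P$ belongs to one of the lists examined for $R$ that are sorted by right side.
The placements before $P$ in this list do not stick out of $R$ at the top, at the bottom or on the left, and they end no further right than $O$.
By Lemma~\ref{l:align}(a), they are occurrences in $R\cap Q$.
\end{proof}

\subsection{Frames and Boundary Fragments}

Cut the rows of $T$ into intervals of length $\alpha$ and the columns into intervals of length $\beta$; the last intervals may be shorter.
A \emph{frame} is the set of all fragments whose four sides lie in four prescribed intervals, provided that this set contains a fragment of class $(H,W)$.
The top interval leaves $\Oh(K)$ choices for the bottom one, and vice versa, and likewise for columns. Hence there are $\Oh(K^2N/(\alpha\beta))$ frames.
Every member of a frame has height at least $H-2(\alpha-1)$ and width at least $W-2(\beta-1)$, so its corner parts are defined for all trims $t^{(j)}$ with $j\le K+1$.

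Fix a frame, and let $F$ be its largest member.
For a member $X$, a corner $c$ and $j\in[1,K+1]$, let $X_{c,j}$ be the intersection of $X$ with the corner part $F^c$ for the trim $t^{(j)}$.
The sides of $X$ are within $\alpha-1$ rows or $\beta-1$ columns of those of $F$.
So $X_{c,j}$ is nonempty and depends only on the two sides of $X$ that meet at corner $c$. Moreover,
\begin{equation}\label{e:sand}
X_{c,j+1}\subseteq X^c\subseteq X_{c,j}\qquad\text{for $j\le K$, where $X^c$ refers to the trim $t^{(j)}$.}
\end{equation}
Define the \emph{level} of a fragment and the \emph{potential} of a member by
\[
\lev(Y)=\lfloor\log_{1+\delta}\occ(Y)\rfloor\in[0,L],\qquad
\Phi_c(X)=\sum_{j=1}^{K+1}\lev(X_{c,j}),\qquad\Phi(X)=\sum_{c=1}^4\Phi_c(X).
\]
No summand increases when $X$ grows. The potential is an integer in $[0,M]$, where $M=4(K+1)L=\Ot(1)$, and Theorem~\ref{t:ipm} evaluates it in $\Ot(1)$ time.

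\begin{lemma}\label{l:tight}
If $O\subseteq R$ are members of a frame and $\Phi(O)=\Phi(R)$, then $O$ is tight in $R$.
\end{lemma}
\begin{proof}
The $K+1=4L+2$ numbers $\sum_c\lev(R_{c,j})$ lie in $[0,4L]$, and each summand is nondecreasing in $j$.
So there is $j\le K$ with $\lev(R_{c,j})=\lev(R_{c,j+1})$ for all $c$.
Equality of the potentials gives $\lev(O_{c,j+1})=\lev(R_{c,j+1})$.
For the trim $t^{(j)}$, \eqref{e:sand} yields $O_{c,j+1}\subseteq O^c\subseteq R^c\subseteq R_{c,j}$.
Hence $\lev(O^c)=\lev(R^c)$, and $\occ(R^c)\ge\occ(O^c)/(1+\delta)\ge(1-\delta)\occ(O^c)$.
\end{proof}

A side of a member is \emph{blocked} if moving it outwards by one leaves the frame or decreases $\Phi$.
Moving a side affects only the two terms $\Phi_c$ at its ends, and these terms are monotone. This gives the following.

\begin{observation}\label{o:block}
Whether a side is blocked does not depend on the opposite side.
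When the two adjacent sides are fixed, a side has at most $M+1$ blocked positions, and binary search finds them in $\Ot(1)$ time.
\end{observation}

A member is a \emph{boundary fragment} if its left and right sides are blocked, or if its top, bottom and right sides are blocked.

\begin{lemma}\label{l:few}
There are $\Ot(N)$ boundary fragments, and they can be computed in $\Ot(N)$ time.
\end{lemma}
\begin{proof}
It suffices to generate $\Ot(\alpha\beta)$ candidates per frame.
For the first kind, choose the top and the bottom, and apply Observation~\ref{o:block} to the other two sides. This gives at most $\alpha^2(M+1)^2\le\alpha\beta(M+1)^2$ candidates.

For the second kind, moving the right side outwards leaves the frame, decreases the top-right term $\Phi_c$, or decreases the bottom-right term.
In the first two cases, choose the top in $\alpha$ ways.
The top-right term is then a monotone function of the right side alone, which leaves at most $M+1$ choices for that side, found by binary search.
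Choose the left side in $\beta$ ways. Now at most $M+1$ positions of the bottom are blocked.
The third case is symmetric, so there are at most $2\alpha\beta(M+1)^2$ candidates.
\end{proof}

Call a frame \emph{critical} for $Q$ if the left side of $Q$, its right side, and at least one of its other two sides lie in the corresponding intervals of the frame.
There are $\Oh(K)$ critical frames.
A \emph{probe} of $Q$ is a member $R\subseteq Q$ of a critical frame that has the same columns as $Q$, and whose top and bottom are each blocked or shared with $Q$.
By Observation~\ref{o:block}, $Q$ has $\Ot(1)$ probes, and they can be computed in $\Ot(1)$ time.

\begin{lemma}\label{l:cover}
Let $O\subseteq Q$ be a fragment of class $(H,W)$. Then $O$ is tight in a fragment $R\supseteq O$ that is either a probe of $Q$, or a boundary fragment that sticks out of $Q$ only on the right, only on the left, or not at all.
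\end{lemma}
\begin{proof}
We find $R$ in the frame of $O$ with $\Phi(R)=\Phi(O)$ and apply Lemma~\ref{l:tight}.
Let $X$ be maximal among the members with $O\subseteq X\subseteq Q$ and $\Phi(X)=\Phi(O)$. Each side of $X$ is blocked or shared with $Q$.

If the left side of $X$ is blocked, move the right side outwards until it is blocked too.
The potential does not change and the left side stays blocked, so the result is a suitable boundary fragment.
The case of a blocked right side is symmetric.

Otherwise, $X$ has the same columns as $Q$. If the frame is critical, then $X$ is a probe.
If it is not, then the top of $Q$ is above the top interval of the frame, and the bottom of $Q$ is below the bottom interval.
Let $R$ be maximal among the members that contain $X$ and have the same left side and the same potential as $X$.
Its top, bottom and right sides are blocked, and it can stick out of $Q$ only on the right.
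\end{proof}

\subsection{Query Algorithms}

\begin{theorem}\label{t:main}
A two-dimensional text with $N$ cells and an internal dictionary of $d$ rectangular patterns can be preprocessed in $\Ot(N+d)$ time so that $\Ex$ takes $\Ot(1)$ time, and $\Rep$ and $\RD$ take $\Ot(1+\out)$ time.
With high probability over the preprocessing, all queries are answered correctly.
\end{theorem}
\begin{proof}
The construction is carried out for each class.

\subparagraph{Data structure.}
We build the structure of Theorem~\ref{t:ipm} and the lists of Section~\ref{sec:lists}.
For each boundary fragment and each list that it triggers, we store the four sides of the witness as a point whose color is the list.
By Lemma~\ref{l:few}, there are $\Ot(N)$ points. We preprocess them for color reporting.

\subparagraph{Query.}
For $\RD(Q)$, we enumerate the lists that have a stored witness inside $Q$ or are triggered by a probe of $Q$.
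Each of them is scanned once, as soon as it is found.
We test its patterns in order with $\IPM(\cdot,Q)$, and stop at the first pattern that does not occur in $Q$.
The patterns that pass the test are reported, with duplicates removed by a search tree.

No pattern is reported wrongly. By Lemmas~\ref{l:cover} and~\ref{l:list}, every pattern that occurs in $Q$ is reached in some scan.
The first pattern of each scanned list occurs in $Q$, and each pattern belongs to $\Ot(1)$ lists.
Hence, at any moment, the time spent is $\Ot(1+k)$, where $k$ is the number of distinct patterns found so far.

For $\Ex$, we stop at the first pattern. For $\Rep$, we list the occurrences of each reported pattern using Theorem~\ref{t:ipm}.
\end{proof}

\begin{theorem}\label{t:approx}
After $\Ot(N+d)$-time preprocessing, given a fragment $Q$ and $\epsilon\in(0,1]$, one can approximate $\CD(Q)$ within a factor of $1\pm\epsilon$ in $\Ot(\epsilon^{-2})$ time. With high probability, this holds for all queries.
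\end{theorem}
\begin{proof}
We use standard subsampling. For $k=0,\dots,\lceil\log d\rceil$, let $\D_k$ contain each pattern independently with probability $2^{-k}$, and apply Theorem~\ref{t:main} to $\D_k$.
Round $\epsilon$ down to a power of two, and put $s=\lceil C\epsilon^{-2}\log N\rceil$ for a large constant $C$.
For each $k$, run $\RD(Q)$ on $\D_k$ until it ends or finds $s+1$ patterns.
Return $2^k$ times the number of patterns found, for the smallest $k$ where this number is at most $s$.

Let $m=\CD(Q)$. If $m\le s$, the answer is exact.
Otherwise, choose $k^*$ with $s/4\le m/2^{k^*}<s/2$.
By the Chernoff bound, with high probability the number of patterns of $\D_k$ that occur in $Q$ is $(1\pm\epsilon)m/2^k$ for all $k\le k^*$.
Then the algorithm selects some $k\le k^*$, and its answer is accurate.
A union bound over the at most $N^2$ fragments and the $\Oh(\log N)$ values of $\epsilon$ with $s<d$ completes the proof.
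\end{proof}

\begin{remark}
A two-dimensional analogue of a square is a \emph{quartic}, a $2\times2$ arrangement of copies of one array.
An $n\times n$ text has $\Oh(n^2\log n)$ distinct quartics, computable in $\Ot(n^2)$ time~\cite{CGG}.
So, after $\Ot(n^2)$-time preprocessing, the distinct quartics of any fragment can be reported or approximately counted within the bounds above.
\end{remark}

\section{Exact Counting and Higher Dimensions}

\subsection{Answering \Cnt\ Exactly}\label{sec:count}

\begin{theorem}\label{t:count}
For an $n\times n$ text with $N=n^2$ cells, $\Cnt$ can be answered in $\Ot(1)$ time with a data structure of size $\Ot(N^{3/2}+N\sqrt d)$, constructed deterministically in polynomial time.
\end{theorem}
\begin{proof}
Call an array \emph{frequent} if it has more than $N/\sqrt d$ occurrences. Subarrays of frequent arrays are frequent.
The patterns that are not frequent have at most $N\sqrt d$ occurrences in total, which we store as points for range counting.
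Assume from now on that all patterns are frequent.

There are at most $N^2$ fragments, and hence at most $N\sqrt d$ distinct frequent arrays.
We tabulate their answers, indexed by their lexicographically first occurrences. With Theorem~\ref{t:ipm}, this handles frequent $Q$.

Write a fragment as $(x_1,\dots,x_4)=(-\text{top},\text{bottom},-\text{left},\text{right})$, so that inclusion is the coordinatewise order.
A frequent fragment $Y=(y_1,\dots,y_4)$ is \emph{$k$-maximal} if increasing $y_k$ does not give a frequent fragment.
The other three coordinates determine such a $Y$, so there are $\Oh(n^3)$ of them.
For each $k$, we store them as weighted points. The weight of $Y$ is the number of pattern occurrences $X\subseteq Y$ with $x_i=y_i$ for all $i>k$.

Suppose that $Q=(q_1,\dots,q_4)$ is not frequent, and let $X\subseteq Q$ be an occurrence of a pattern.
Put $X_k=(q_1,\dots,q_k,x_{k+1},\dots,x_4)$. There is exactly one $k$ for which $X_{k-1}$ is frequent and $X_k$ is not.
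Increasing the $k$th coordinate of $X_{k-1}$ as long as it stays frequent gives a $k$-maximal $Y$ with
\[
y_i=q_i\ \ (i<k),\qquad y_k<q_k,\qquad y_i\le q_i\ \ (i>k).
\]
Conversely, for any $k$-maximal $Y$ in this range, the occurrences that lead to $(k,Y)$ are exactly those counted by its weight.
So the answer is the total of four range sums.
\end{proof}

\subsection{Conditional Lower Bounds}\label{sec:lb}

\begin{hypothesis}[Set disjointness; cf.~\cite{PR,GKLP}]\label{hyp}
There is no constant $c>0$ such that every family of sets of total size $Z$ can be stored in $\Oh(Z^{2-c})$ words so that disjointness of any two of the sets is decided in $\Ot(1)$ time. Preprocessing time is unrestricted.
\end{hypothesis}

Stronger conjectures from~\cite{GKLP} have recently been reported to fail for polynomial query times; see~\cite{Smi} and the references there.
Those results do not contradict Hypothesis~\ref{hyp}. We start with a standard reduction of the universe.

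\begin{lemma}\label{l:univ}
Hypothesis~\ref{hyp} fails if, for some constants $c,C>0$, any two families of $m$ subsets of $[0,U)$ can be stored in $\Oh(m^{2-c}U^C)$ words so that disjointness of two sets, one from each family, is decided in polylogarithmic time.
\end{lemma}
\begin{proof}
Let $s=\lceil Z^\gamma\rceil$. Tabulate the $\Oh(Z^2/s)$ answers that involve a set with more than $s$ elements.
Two disjoint sets of size at most $s$ have disjoint images under a random map into $[0,2s^2)$ with probability at least $\frac12$.
So there are $\Oh(\log Z)$ maps such that each such pair stays disjoint under one of them. Intersecting pairs always keep intersecting.
Storing the images under each map takes total space $\Ot(Z^{2-\gamma}+Z^{2-c+2C\gamma})$, which is truly subquadratic for small $\gamma>0$.
\end{proof}

Our reductions place sets along antichains, as in the hardness proof for colored range counting of Kaplan et al.~\cite{KRSV}.
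For dictionary queries, the second family of sets is encoded in the shapes of the patterns.

\begin{theorem}\label{t:lb}
Assume Hypothesis~\ref{hyp}, and let $c>0$ be a constant. For texts over integer alphabets:
\begin{enumerate}
\item[(a)] In two dimensions, even for square texts, neither $\Cnt$ nor $\CD$ can be answered exactly in $\Ot(1)$ time and $\Oh((N+d)^{3/2-c})$ space.
\item[(b)] In three or more dimensions, $\Ex$ cannot be answered in $\Ot(1)$ time and $\Oh((N+d)^{4/3-c})$ space.
\item[(c)] In three or more dimensions, whether one fragment occurs in another cannot be decided in $\Ot(1)$ time and $\Oh(N^{4/3-c})$ space.
\end{enumerate}
\end{theorem}
\begin{proof}
In each case we build the structure required by Lemma~\ref{l:univ}.
Let the dimension be $\Delta\in\{2,3\}$; further dimensions can be given length one.
Let $\Pi$ be the set of nonnegative vectors in $\Z^\Delta$ with coordinate sum $k$. It is an antichain in the coordinatewise order.

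For (a) and (b), take sets $A_\pi\subseteq[0,U)$ indexed by $\pi\in\Pi$, and reserve one index $\pi_0$ for the set $[0,U)$.
Put $p_e=(e,U-1-e)$, with a third coordinate $0$ if $\Delta=3$.
The text has cells $[0,(2k+1)U)^\Delta$. For each $e\in A_\pi$, the cell $U\pi+p_e$ holds the letter $e+1$. All other cells hold $0$.
The nonzero cells have equal coordinate sums, so they form an antichain.
For $y\in[1,k+1]^\Delta$, consider the half-open boxes
\[
Q_{\pi,y}=[\,U\pi,\ U(\pi+y)\,),\qquad P_{e,y}=[\,U\pi_0+p_e,\ U(\pi_0+y)\,).
\]
The array $P_{e,y}$ has the letter $e+1$ in its first cell and zeros elsewhere, and these arrays are pairwise different.
The nonzero cells of $Q_{\pi,y}$ are exactly the cells $U\pi+p_e$ with $e\in A_\pi$.
Therefore $P_{e,y'}$ occurs in $Q_{\pi,y}$ if and only if $e\in A_\pi$ and $y'\le y$, and then it occurs exactly once.
Given sets $B_y$, we let $\D=\{P_{e,y}:e\in B_y\}$.

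\subparagraph{Proof of (a).}
Take $\Delta=2$ and $k=\lceil\sqrt m\rceil$, and index the second family by $y\in[1,k]^2$, padding with empty sets. Then $N+d=\Oh(mU^2)$ and
\[
\Cnt(Q_{\pi,y})=\CD(Q_{\pi,y})=\sum_{y'\le y}|A_\pi\cap B_{y'}|.
\]
At most four queries give $|A_\pi\cap B_y|$ by inclusion-exclusion.
One text holds $k$ sets of the first family, so $k$ texts suffice. The total space is $\Oh(\sqrt m\,(mU^2)^{3/2-c})=\Oh(m^{2-c}U^3)$.

\subparagraph{Proof of (b).}
Take $\Delta=3$ and $k=\Oh(\sqrt m)$ with $|\Pi|>m$. Index the second family by the antichain $\Pi+(1,1,1)$.
Then $\Ex(Q_{\pi,y})$ holds exactly when $A_\pi\cap B_y\ne\emptyset$.
As $N+d=\Oh(m^{3/2}U^3)$, the space is $\Oh(m^{2-3c/2}U^4)$.

\subparagraph{Proof of (c).}
With the same $k$, index both families by $\Pi$, and put $f=(2k+1,2k+1,2k+1)$.
For each $e\in[0,U)$, create a cube with cells $[0,2k+1]^3$.
Its cell $\pi$ holds a letter $\texttt a_\pi$ if $e\in A_\pi$, and its cell $f-\pi$ holds a letter $\texttt b_\pi$ if $e\in B_\pi$.
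These letters are pairwise different and nonzero, and all other cells hold $0$.
The text is a stack of these $U$ cubes, which together form $Q$, followed by one more cube in which all the letters are present.

Let $P$ be the closed box from $\pi$ to $f-\pi'$ in the last cube. Its only nonzero letters are $\texttt a_\pi$ and $\texttt b_{\pi'}$, at opposite corners.
An occurrence of $P$ must start at cell $\pi$ of some cube, so $P$ occurs in $Q$ exactly when $A_\pi\cap B_{\pi'}\ne\emptyset$.
Here $N=\Oh(m^{3/2}U)$, and we conclude as in (b).
\end{proof}

\begin{remark}
Each of the other four dictionary queries decides $\Ex$; a reporting query can be stopped once it exceeds its time bound for an empty output.
So does any multiplicative approximation of $\CD$. Hence (b) applies to all of them.
For $\Cnt$ on square two-dimensional texts, Theorems~\ref{t:count} and~\ref{t:lb} conditionally determine the space exponent $3/2$.
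For exact $\CD$ we do not determine it: it lies between $3/2$ and the value $2$ obtained by tabulating all answers.
\end{remark}

\end{document}
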